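\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Integrability of invariants of wave fronts]
{Integrability of Arnold-type invariants of wave fronts:
arbitrary coefficients and higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

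\begin{abstract}
Tchernov found the conditions under which a function on the discriminant of the space of wave fronts on a surface, with values in a torsion free group, is the derivative of an order one invariant of type $\St'$, $J^+$, or $J^-$. We solve this problem for every surface and every Abelian group. The answer is a single explicit equation. For the type $J^-$ we solve the integrability problem in all orders. On an orientable surface every weight system is integrable; on a nonorientable one the integrable systems are given by explicit equations and congruences. The proof rests on a classification of fronts up to homotopy without safe self-tangencies, which also shows that finite order invariants distinguish all such classes. Finally, we calculate the exact group of obstructions to integrating an arbitrary locally integrable function on the discriminant.
\end{abstract}

\maketitle

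Throughout, $F$ is a connected surface without boundary, not necessarily compact or orientable, and $G$ is an arbitrary Abelian group. We regard $\Z[X]$ as the group of finitely supported integer functions on a set $X$, and put $\Z_0=\Z$.

\section{Introduction}

A wave front moving on a surface changes its shape through a few kinds of events. Two cusps are born or die, a cusp crosses a branch, three branches meet, or two branches moving towards each other touch. The last event is a \emph{safe} self-tangency: the Legendrian lifting of the front to the spherical cotangent bundle crosses its antipodal copy. In a general homotopy of fronts the lifting can also cross itself, and this is a \emph{dangerous} self-tangency. For planar fronts, Arnold's invariants $J^-$ and $J^+$ count the two kinds of self-tangencies~\cite{Arnold}. The invariant $\St'$ of Aicardi~\cite{Aicardi} and Polyak~\cite{Polyak} counts triple points and cusp crossings.

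On a general surface each event has a homotopy class. Tchernov~\cite{T} asked when a function $\psi$ of these classes is \emph{integrable}, that is, gives the jumps of an invariant of generic fronts. (For immersed curves see also Inshakov~\cite{Inshakov}.) His Main Integrability Theorem~\cite[\S4.2]{T} applies to torsion free coefficients. It says that the only obstructions are the sum of $\psi$ along a loop $\gamma_1$, in which a kink slides around the front, and the sum along one more loop on the Klein bottle. For $J^\pm$ on an orientable surface the obstruction vanishes. He proves a similar theorem, with a third loop, for arbitrary locally integrable functions on the discriminant~\cite[\S4.3]{T}.

We strengthen these results in three ways. First, we allow any coefficient group and evaluate the obstructions (Theorem~\ref{one}). For each of the three types there is one equation, read off from the self-intersections of a closed geodesic. In the presence of torsion the test along $\gamma_1$ is not sufficient.

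Second, for the type $J^-$ we pass from order one to all orders, again for every surface and every coefficient group (Theorem~\ref{all}). This is our main result. On orientable surfaces the analogue of Kontsevich's theorem holds, even over $\Z$. On nonorientable surfaces it can fail, and we determine exactly which weight systems are integrable. To do this we classify fronts up to homotopy without safe self-tangencies (Theorem~\ref{class}).

Third, we calculate the group of locally integrable functions modulo derivatives, for every component of the space of fronts (Theorem~\ref{general}). This removes the torsion free hypothesis from Tchernov's second theorem and decides which obstructions really occur.

Several ingredients come from earlier work. Order one invariants of knots in $3$-manifolds, and their obstructions coming from tori, were studied by Kalfagianni~\cite{Kalfagianni} and by Kirk and Livingston~\cite{KL}. The $J^+$ case of Theorem~\ref{one} belongs to that circle of ideas and is included because it needs no separate argument. Our linking function, with its affine action of a centralizer, is a version of Schneiderman's relative self-linking number~\cite{Schneiderman}. On an orientable surface the obstruction for $\St'$ turns out to be essentially Cahn's refinement of the Turaev cobracket, and the absence of cancellations in it is her theorem~\cite{Cahn}. The classification of fronts is an equivariant analogue of the classification of two-component links up to link homotopy~\cite{Milnor}. The finger moves in its proof are familiar from the theory of delta moves and claspers~\cite{MN,Habiro}.

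We do not treat the types $J^+$ and $\St'$ in orders above one. For $J^+$ that problem is equivalent to the one for framed knots in the spherical cotangent bundle~\cite{T2}; for planar fronts and complex coefficients see Hill~\cite{Hill}.

\section{Basic facts and definitions}

\subsection{The space of fronts}
Give $F$ a complete metric of constant curvature. Unless $F$ is $S^2$, $\R P^2$, $T^2$, or the Klein bottle $\K$, we choose it hyperbolic without parabolic elements and call $F$ \emph{hyperbolic}. Let $STF$ be the unit tangent bundle, $\iota$ its fiberwise antipodal map, and $PTF=STF/\iota$.

A \emph{front} $L$ is the cooriented projection of a Legendrian immersion $l\colon\R/\Z\to STF$. The codimension one strata of the discriminant are $\Lambda$ (birth of cusps), $K^+$ and $K^-$ (dangerous and safe self-tangency), $\Pi$ (cusp crossing), and $T$ (triple point). We coorient them as in~\cite[\S\S2.2, 4.3]{T}. For $K^\pm$ this is the usual sign of a crossing change of the image of $l$ in the oriented manifold $PTF$.

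Put $\Gamma=\Gamma^+=\pi_1(STF)$, and let $\Gamma^-$ be its complement in $\pi_1(PTF)$. These act on the universal covering $\tilde M$ of $STF$, which is $\R^3$ or $S^3$. A bar denotes the image in $\pi_1(F)$. An element is \emph{even} or \emph{odd} according as it preserves or reverses the orientation of $F$. A subgroup is \emph{even} if all its elements are. The class $f\in\Gamma$ of the fiber commutes with even elements and is inverted by odd ones.

Let $CSTF\to STF$ be the oriented circle bundle of directions in the contact planes. We use the following known facts.

\begin{emf}\label{hp}
\emph{The $h$-principle} (Gromov; see~\cite[\S16.1]{EM}). A curve or a family of curves in $CSTF$ can be deformed into one formed by the velocity directions of Legendrian immersions. The deformation can be made $C^0$-small in $STF$, and constant on a closed set near which the curves already have this form.
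\end{emf}

\begin{emf}\label{pi1}
\emph{Components and their fundamental groups}~\cite[\S8.2]{T}. The group $\pi_1(CSTF)$ consists of the pairs $(\zeta,j)\in\Gamma\times\Z$ in which $\zeta$ and $j$ have the same parity. A component $\cC$ of the space of fronts is given by the conjugacy class of a pair $\hat\lambda=(\lambda,\mu)$. Here $\lambda$ is the class of $l$ and $\mu$ is the Maslov index, the signed number of cusps. The trajectory of a point identifies $\pi_1(\cC)$ with the centralizer of $\hat\lambda$.
\end{emf}

From now on we fix $\cC$ and $\hat\lambda$, and write $Z$ for the centralizer of $\lambda$ in $\Gamma$.

\subsection{Labels of singular points}
A \emph{marked curve} is a map $\tilde l\colon\R\to\tilde M$ with $\tilde l(t+1)=\lambda\tilde l(t)$. Its projection to the universal covering of $F$ is denoted by $\tilde L$. The markings of fronts from $\cC$ form a connected covering of $\cC$ with deck group $Z$.

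Put $\sigma(\alpha)=\lambda\alpha^{-1}$, so that $\sigma^2$ is conjugation by $\lambda$. Let $X^\pm=\Gamma^\pm/\sigma$. At a self-tangency of type $K^\pm$ we have
\begin{equation}\label{cross}
\tilde l(t_2)=\alpha\tilde l(t_1),\qquad t_1<t_2<t_1+1,\qquad\alpha\in\Gamma^\pm .
\end{equation}
Passing to the pair $(t_2,t_1+1)$ replaces $\alpha$ by $\sigma(\alpha)$. So the class of $\alpha$ in $X^\pm$ is well defined, and we call it the \emph{label} of the point.

At a triple point we have $t_1<t_2<t_3<t_4=t_1+1$ and $\tilde L(t_{i+1})=a_i\tilde L(t_i)$. The label is $(a_1,a_2,a_3)$. It lies in the set $X^T$ of triples in $\pi_1(F)$ with $a_3a_2a_1=\bar\lambda$, taken modulo $(a_1,a_2,a_3)\sim(a_2,a_3,\bar\lambda a_1\bar\lambda^{-1})$. A cusp crossing gets its label, like its sign, by replacing the cusp with a small loop. This label has the form
\[
\la a\ra=(1,a,\bar\lambda a^{-1}).
\]

The group $Z$ acts on labels by conjugation. The sets $X^\pm/Z$ and $X^T/Z$ are the sets of $K_i^\pm$- and $T_i$-equivalence classes in $\cC$, the finest classes used in~\cite[\S5.2]{T}.

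\subsection{Crossings of the geodesic}
Let $F$ be hyperbolic and $\bar\lambda\ne1$. The centralizer of $\bar\lambda$ is generated by a primitive closed geodesic, and there are two possibilities for $Z$.

If $Z$ is even, it is free Abelian on $g$ and $f$. Here $g$ is the class of the cooriented primitive geodesic, traversed twice if it is one-sided. Then
\begin{equation}\label{evencase}
\lambda=g^mf^k,\qquad m>0.
\end{equation}
Otherwise
\begin{equation}\label{oddcase}
\lambda=g^m,\qquad m>0,\quad g\text{ odd},\quad\bar g\text{ primitive}.
\end{equation}
In this case $Z$ is generated by $g$ if $m$ is odd, and by $g$ and $f$ if $m$ is even.

For $F=\K$ take coordinates $(x,y,\theta)$ on $\tilde M$. The even elements of $\Gamma$ are generated by the three unit translations $c,z,f$. The odd elements of $\pi_1(PT\K)$ are the maps
\[
\alpha_{i,h,j}(x,y,\theta)=(i-x,\ y+j+\tfrac12,\ h-\theta),\qquad i,j\in\Z,\quad h\in\tfrac12\Z .
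\]
Those with $h\in\Z$ lie in $\Gamma$. We write an even $\lambda$ as $c^pz^qf^k$ and may assume that $q\ge0$. If $(p,k)\neq(0,0)$, then $Z$ is generated by $c,z,f$. Any other $\lambda\ne1$ has the form~\eqref{oddcase}, and then $Z$ is generated by $g$ for odd $m$ and equals $\Gamma$ for even $m$. We also use the notation~\eqref{evencase} on $T^2$, and on $\K$ when $q=0\neq p$.

\begin{defin}
The \emph{crossing set} $\cD\subset\pi_1(F)$ is empty except in the following two cases. In them we also define signs $\eps\colon\cD\to\{\pm1\}$, an element $\tau\in Z$, and a quotient $Z'$ of $Z$.

(H) $F$ is hyperbolic, $\lambda$ is even, and $\bar\lambda\ne1$. Parametrize the axis $A$ of $\bar\lambda$ with constant speed so that $A(t+1)=\bar\lambda A(t)$. Then $\cD$ consists of the $a$ such that $aA$ crosses $A$ transversally at a point $A(t_2)=aA(t_1)$ with $t_1<t_2<t_1+1$. The sign $\eps(a)$ is the orientation of the frame $\bigl(A'(t_1),(a^{-1}A)'(t_2)\bigr)$. Put $\tau=f$, and let $Z'$ be $Z$ modulo $\lambda$.

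(K) $F=\K$ and $\lambda=c^pz^qf^k$ with $q>0$ and $(p,k)\ne(0,0)$. Then $\cD$ consists of the $\bar\alpha_{i,h,j}$ with $0\le j<q$, and $\eps$ is constant. Put $\tau=f$ if $p\neq0$ and $\tau=c$ if $p=0$. Let $Z'$ be $Z$ modulo $\lambda$ and $z$.

Let $\cD^\pm$ be the set of odd $\alpha\in\Gamma^\pm$ with $\bar\alpha\in\cD$, and put $\eps(\alpha)=\eps(\bar\alpha)$. The component $\cC$ is \emph{twisted} if $\cD$ contains an odd element.
\end{defin}

The signs matter only up to a simultaneous change. For $p\ne0$ the set in (K) is what the recipe (H) gives for a straight line. No component on an orientable surface is twisted.

The group $Z'$ acts on labels. Its even elements commute, its odd elements invert $\tau$, and $\tau$ generates an infinite cyclic subgroup of finite index. If $Z$ is even, then $Z'\cong\Z\oplus\Z_e$, where
\[
e=\gcd(m,k)\ \text{ in case (H)},\qquad e=\gcd(p,k)\ \text{ in case (K)}.
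\]

\begin{lem}\label{free}
Conjugation by $Z$ preserves $\cD$; even elements preserve $\eps$ and odd ones reverse it. The map $\sigma$ preserves $\cD^\pm$ and the signs on it. The pair $\sigma,\tau$ generates a free action of $\Z^2$ on $\cD^\pm$ with finitely many orbits, and $Z'$ acts freely on $\cD^\pm/\sigma^2$.
\end{lem}

\begin{proof}
In case (H) the element $a$ determines $(t_1,t_2)$, since two geodesics meet at most once. Conjugation by $g$ adds $1/m$ to both parameters and carries the frame along. Conjugation by $f$ multiplies an odd element by $f^2$. The map $\sigma$ gives the pair $(t_2,t_1+1)$, whose frame is the image under $a$ of the transposed frame. A closed geodesic has finitely many transversal crossings. The assertions follow.

In case (K) conjugations by $c$ and $f$ add $2$ to $i$ and to $h$ respectively, and $\sigma(\alpha_{i,h,j})=\alpha_{i+p,\,h+k,\,q-1-j}$. The assertions follow from these formulas.
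\end{proof}

\section{Integrability in order one}

\subsection{The obstruction in closed form}
A function $\psi\colon X^\pm/Z\to G$ is \emph{integrable} if some invariant of generic fronts in $\cC$ increases by $\psi(x)$ under a positive crossing of $K^\pm$ with label $x$, and is unchanged across the other strata.

For $\psi\colon X^T/Z\to G$ we assume that a half $\frac12\psi\la a\ra\in G$ has been chosen for every class $\la a\ra$. We then require the jumps $\psi$ across $T$, $\frac12\psi$ across $\Pi$, and zero elsewhere.

If $Z$ is even and $\cD\ne\emptyset$, define $P^T\in\Z[X^T/Z]$ and $P^\pm\in\Z[X^\pm/Z]$ by
\begin{equation}\label{P}
P^T=e\sum_{a\in\cD/Z}\eps(a)\la a\ra,\qquad
P^\pm=\frac e2\sum_{\alpha\in\cD^\pm/Z}\eps(\alpha)[\alpha].
\end{equation}
(The proof will show that $P^\pm$ has integer coefficients.) In all other cases put $P^T=P^\pm=0$.

\begin{thm}\label{one}
Let $F$, $\cC$, and $G$ be arbitrary, and let $\bullet$ be one of $T,+,-$. A function $\psi\colon X^\bullet/Z\to G$ is integrable if and only if $\psi(P^\bullet)=0$.

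Moreover, $P^T\neq0$ exactly when $Z$ is even and $\cD\ne\emptyset$, and $P^\pm\ne0$ exactly when $Z$ is even and $\cC$ is twisted.
\end{thm}

The proof is in Section~\ref{pfone}.

\begin{rem}
On an orientable surface, therefore, all functions of type $\St'$ are integrable exactly when the fronts are homotopic to a power of a simple closed curve.

Now take a nonsimple geodesic on such a surface, $\lambda=g^3f$, and $G=\Z_3$. The sum of labels along $\gamma_1$ is $\pm3P^T$, by~\eqref{kinksum} below, so every $\psi$ passes the test of~\cite{T}. But the nonzero coefficients of $P^T$ are $\pm1$, so not every $\psi$ is integrable.
\end{rem}

\section{$J^-$-type invariants of all orders}

\subsection{Classification of fronts}
Two generic fronts, marked or not, are \emph{$J^-$-equivalent} if they are joined by a path of fronts without safe self-tangencies. A \emph{$J^-$-type invariant} is a function of the equivalence class. Its \emph{$n$-th derivative} at a front with $n$ safe self-tangencies is the alternating sum over the $2^n$ resolutions. It has \emph{order $\le n$} if the $(n+1)$-st derivative vanishes.

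Write $X=X^-$ and $Y=\cD^-/\sigma\subset X$. Let $\cA$ be the set of functions $\xi$ on $X$ such that:

a) outside $Y$, $\xi$ is integer-valued and finitely supported;

b) on $Y$, $\xi$ takes values in $\frac12+\Z$, and for each $y\in Y$ the value $\xi(\tau^jy)$ equals $\eps(y)/2$ for $j\ll0$ and $-\eps(y)/2$ for $j\gg0$.

By Lemma~\ref{free}, $\cA$ is an affine space over $\Z[X]$ on which $Z$ acts by permuting $X$. If $\cC$ is not twisted, then $\cA=\Z[X]$.

For $v\colon\cA\to G$ and $x\in X$ put $\partial_xv(\xi)=v(\xi+x)-v(\xi)$. For a commutative monomial $D=x_1\cdots x_n$ put $\partial_D=\partial_{x_1}\cdots\partial_{x_n}$. We call $v$ a \emph{polynomial of degree $\le n$} if $\partial_Dv=0$ for all $D$ of degree $n+1$.

\begin{thm}\label{class}
Let $F$, $\cC$, and $G$ be arbitrary.
\begin{description}
\item[I] There is a $Z$-equivariant bijection $\lk$ from the set of $J^-$-equivalence classes of marked fronts onto $\cA$. For the right choice of the common sign of $\eps$, a positive crossing of $K^-$ with label $x$ adds $x$ to $\lk$. In particular, the $J^-$-equivalence classes in $\cC$ correspond bijectively to $\cA/Z$.
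\item[II] The $J^-$-type invariants of order $\le n$ are exactly the $Z$-invariant polynomials of degree $\le n$ on $\cA$.
\item[III] Integer-valued $J^-$-type invariants of finite order distinguish all $J^-$-equivalence classes in $\cC$.
\end{description}
\end{thm}

The proof is in Section~\ref{pfclass}. In the following situation $Z$ acts trivially on $X$, so $\lk$ is an invariant of unmarked fronts.

\begin{cor}
Let $F$ be orientable, and suppose that $\pi_1(F)$ is Abelian or that $\bar\lambda$ is primitive. Then the order one invariant $\lk$ is a complete invariant of $J^-$-equivalence in $\cC$. This applies to all planar fronts.
\end{cor}

\subsection{Main Integrability Theorem}
A \emph{weight system of order $n$} is a $Z$-invariant function $W$ from monomials of degree $n$ in $X$ to $G$. We evaluate it on a front with $n$ safe self-tangencies by taking the product of their labels. By Theorem~\ref{class}, the $n$-th derivative of an invariant of order $\le n$ is a weight system. The weight systems obtained in this way are called \emph{integrable}.

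Let $\cC$ be twisted. Call a monomial $D$, possibly $D=1$, \emph{special} if its stabilizer $S_D\subset Z'$ is infinite and even. Then $S_D\cong C_D\oplus\Z$ with $C_D$ finite. Choose one $C_D$-orbit in each $S_D$-orbit of $Y$, and let $Y_D$ be their union. It is a finite set.

Let $e_{D,r}$ be the greatest common divisor of the lengths of the $C_D$-orbits of the subsets $I\subset Y_D$ with $0<|I|<r$. In particular $e_{D,1}=0$. We identify a subset $I$ with the product of its elements and put $\eps(I)=\prod_{y\in I}\eps(y)$.

\begin{thm}\label{all}
Let $F$, $\cC$, and $G$ be arbitrary, and let $W$ be a weight system of order $n\ge1$.
\begin{description}
\item[I] If $\cC$ is not twisted, in particular if $F$ is orientable, then $W$ is integrable. An integral is
\begin{equation}\label{integral}
v(\xi)=\sum_{\deg D=n}\binom{\xi}{D}W(D),\qquad\text{where }\
\binom{\xi}{\prod x^{n_x}}=\prod_x\binom{\xi(x)}{n_x}.
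\end{equation}
\item[II] If $\cC$ is twisted, then $W$ is integrable if and only if
\begin{equation}\label{criterion}
\sum_{I\subset Y_D,\ |I|=r}\eps(I)\,W(D\cdot I)\ \in\ e_{D,r}\,G
\end{equation}
for every $r=1,\dots,n$ and every special monomial $D$ of degree $n-r$.
\item[III] In every twisted component some integer weight system is not integrable. The least order of such a system is one if $Z$ is even, and two otherwise.
\end{description}
\end{thm}

The proof is in Section~\ref{pfall}.

\begin{rem}
For $G=\Q$ only the equations with $r=1$ remain. Over $\Z$ the congruences are needed too. For example, take a twisted component of type (H) with $Z$ even and $e=2$. The group $C_1=\Z_2$ acts freely on $Y$, since $t_2-t_1\notin\frac1m\Z$ at a transversal crossing. Let $\{y,y'\}$ be one of its orbits, and let $W$ be the characteristic function of the $Z$-orbit of $yy'$. Then $W$ is integrable over $\Q$. Over $\Z$, condition~\eqref{criterion} with $D=1$ and $r=2$ would say that $1\in2\Z$.
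\end{rem}

\section{Integrability of arbitrary functions on the discriminant}

\subsection{The obstruction group}
A \emph{jump function} assigns an element of $G$ to each connected component of the strata $\Lambda,K^\pm,\Pi,T$ in $\cC$. It is \emph{locally integrable} if its signed sum along each small loop around a codimension two stratum is zero. Its sum along a generic loop then depends only on the homology class of the loop~\cite[\S4.3]{T}.

Let $N\subset H_1(\cC;\Z)$ be generated by the loops consisting of generic fronts, and put $Q=H_1(\cC;\Z)/N$. Put $\nu=\mu/2$. Let $[a:b]$ be the greatest common divisor of the numbers $a/n$, where $n$ runs over the positive divisors of $a$ that are prime to $b$. Thus $[0:b]=0$. Below, ``simple'' refers to the primitive geodesic under $g$.

\begin{thm}\label{general}
Summation along loops identifies the group of locally integrable jump functions, modulo the derivatives of invariants, with $\operatorname{Hom}(Q,G)$. The group $Q$ is as follows.
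\begin{enumerate}
\item If $F\ne\R P^2$, $\lambda=f^k$, and $Z$ is even, then $Q=\Z_{[\nu:k]}$. On $S^2$ take $k\in\{1,2\}$.
\item If $F\neq\R P^2$ is nonorientable and $\lambda=1$, then $Q=\Z_{[\mu:\nu]}$.
\item If $F=\R P^2$, then $Q=\Z_{[\mu:2]}$ when $\mu$ is even and $\lambda=f^\nu$, and $Q=\Z_{[\mu:1]}$ otherwise.
\item In the case~\eqref{evencase}, $Q=\Z\oplus\Z_{[\gcd(k,\nu):m]}$ for a simple geodesic, and $Q=\Z^2\oplus\Z_{\gcd(m,k,\nu)}$ for a nonsimple one.
\item In the case~\eqref{oddcase}, put $m'=(m-\mu)/2$ and $d=[\mu:m']$. For a simple geodesic, $Q=\Z_d\oplus\Z_{\gcd(2,d)}$, with the last summand taken twice if $F=\K$. For a nonsimple one, $Q=\Z\oplus\Z_{\gcd(\mu,m')}\oplus\Z_{\gcd(2,m)}$.
\item In the case \textup{(K)}, $Q=\Z^2\oplus\Z_{[\gcd(p,k,\nu):q]}$.
\end{enumerate}
\end{thm}

The proof, which gives generators of $N$, is in Section~\ref{pfgeneral}. For example, for planar fronts of Whitney index $k$, local integrability implies integrability for all $G$ exactly when $\nu\ne0$ and $\gcd(k,\nu)=1$.

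\section{Proof of Theorem~\ref{one}}\label{pfone}

Let $\Delta^\bullet$ be the signed sum of the classes of the labels met along a generic loop in $\cC$, with cusp crossings counted with coefficient $\frac12$. Its values lie in a torsion free group. A function $\psi$ is integrable if and only if it vanishes on all these values. We shall show that they form the group generated by $P^\bullet$.

\subsection{The linking function}\label{linking}
Along a generic path of marked immersions, count the solutions of~\eqref{cross} with their signs and labels. No solutions accumulate at $t_2-t_1\in\{0,1\}$. So the count is an intersection number, invariant under homotopies of the path with fixed ends. For $X^-$ this holds for all continuous curves, since $l(t)\ne\iota l(t)$.

The space of marked continuous curves is simply connected, because $\tilde M$ is $2$-connected. By the Smale--Hirsch theorem, the space of marked framed immersions is weakly equivalent to the product of this space and the free loop space of $SO(3)$. Its components therefore have fundamental group $\Z_2$. We use the component containing the marked fronts with their contact framing. Any marked immersion can be framed so as to lie in it.

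Since $\Z[X^\pm]$ is torsion free, the count depends only on the ends of the path. It defines a function $\lk^\pm$ with values in $\Z[X^\pm]$, up to an additive constant. The jumps are equivariant, so
\[
\lk^\pm(\zeta\tilde l)=\zeta\lk^\pm(\tilde l)+\kappa^\pm(\zeta),\qquad\zeta\in Z,
\]
for a cocycle $\kappa^\pm$. If we normalize by $\lk^\pm(\tilde l_0)=0$, then $\kappa^\pm(\zeta)$ is the count along any path from $\tilde l_0$ to $\zeta\tilde l_0$.

The image of $\kappa^\pm(\zeta)$ in $\Z[X^\pm/Z]$ is the value of $\Delta^\pm$ on every loop $(\zeta,j)$. Reparametrization shows that $\kappa^\pm(\lambda)=0$. On $\K$, translation in the $y$-direction shows that $\kappa^\pm(z)=0$.

\begin{lem}\label{floor}
Let a group act on $\Z[X]$ by maps that are permutations of $X$ followed by integer translations. If a subgroup of finite index has a fixed point, then so does the whole group.
\end{lem}

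\begin{proof}
The barycenter of a finite orbit is a fixed point in $\Q[X]$. Taking integer parts of all coordinates commutes with the action.
\end{proof}

In particular, a cocycle that vanishes on a subgroup of finite index is a coboundary.

\begin{emf}\label{model}
\emph{A model front.} Let $\lambda$ be even and $\bar\lambda\ne1$. Write $\bar\lambda=b^n$, where $b$ is the primitive geodesic if that is two-sided, and the boundary of a thin Möbius band around it otherwise. On a flat surface take for $b$ a generic closed straight line.

Draw a spiral that runs $n$ times along $b$, drifting slowly to one side, and then closes up by crossing its $n-1$ other turns. In a small disc on it insert $|k|$ kinks and $|\nu|$ zigzags of suitable signs, with $k=0$ in the case~\eqref{oddcase}. This gives a front in $\cC$.

An \emph{ordered double point} is a pair $t_1<t_2<t_1+1$, up to integer shifts, with $\tilde L(t_2)=a\tilde L(t_1)$. It has a sign defined in the same way as $\eps$. Outside the small disc there are two kinds of such points. Those near the crossings of the geodesic correspond bijectively, with their signs, to the elements of $\cD$ modulo conjugation by $\bar\lambda$. Those of the spiral have $a=b^i$ with $0<i<n$, and each $i$ occurs twice with opposite signs.
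\end{emf}

\begin{prop}\label{kappa}
If $\cC$ is not twisted, then $\lk^\pm$ can be normalized so that $\kappa^\pm=0$. If $\cC$ is twisted, it can be normalized so that, up to a common sign,
\begin{equation}\label{ktau}
\kappa^\pm(\tau)=\sum\eps(y)\,y,
\end{equation}
where $y$ runs over a set of representatives of the $\tau$-orbits in $\cD^\pm/\sigma$.
\end{prop}

\begin{proof}
For the first assertion it suffices, by Lemma~\ref{floor}, to make $\kappa^\pm$ vanish on a subgroup of finite index.

If $F$ is $S^2$ or $\R P^2$, or if $\lambda$ is odd, then $\lambda$ generates such a subgroup. If $\bar\lambda=1$, put the front in a small disc. Isotopies of the disc realize all even elements of $\Gamma$ without crossings. It remains to treat even $\lambda$ with $\bar\lambda\ne1$ on hyperbolic and flat surfaces.

Let $F$ be hyperbolic and $\tilde l$ the model front. Let $R_s$ rotate the fibers of $\tilde M$ by the angle $2\pi s$, and consider the path $R_s\tilde l$, $0\le s\le1$. Even elements commute with $R_s$, so no even label occurs. For odd $\alpha$ equation~\eqref{cross} becomes
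\[
R_{2s}\tilde l(t_2)=\alpha\tilde l(t_1).
\]
So each double point of the front with odd $a$ contributes two consecutive liftings $\alpha,f\alpha\in\Gamma^\pm$ of $a$. The relative velocity of the two strands is vertical, so the sign is $\eps(a)$ up to a common factor. The two liftings represent the two $\tau$-orbits over $a$. This proves~\eqref{ktau}. In the untwisted case the sum is empty, and $\lambda,f$ generate a subgroup of finite index.

Let $F$ be flat. Take the straight line $\tilde l(t)=(x_0+pt,\,qt,\,\theta_0+kt)$, using the same kind of coordinates on $T^2$. Perturb it slightly so that it has no crossings with even labels, and move it by translations. No even label appears, which settles $T^2$.

On $\K$, equation~\eqref{cross} for the line and $\alpha_{i,h,j}$ reads
\[
q(t_2-t_1)=j+\tfrac12,\qquad 2(x_0,\theta_0)+(t_1+t_2)(p,k)=(i,h).
\]
If $q=0$ there are no solutions. If $p=k=0$, a generic path of points $(x_0,\theta_0)$ gives none. In case (K) there is a solution exactly when $0\le j<q$ and
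\[
2(p\theta_0-kx_0)=ph-ki .
\]
Translation by $\tau$ changes the left side by the same nonzero amount by which conjugation by $\tau$ changes the right side. So along this translation each $\tau$-orbit occurs once. All the crossings are transversal and have the same tangent vectors and relative velocity. Hence they have the same sign and survive the perturbation.
\end{proof}

\subsection{The types $J^\pm$}\label{Jend}
If $\cC$ is not twisted, then $\Delta^\pm=0$. Otherwise $\Delta^\pm$ is a homomorphism from $Z'$ to a torsion free group. If $Z$ contains an odd element, then $\tau$ is conjugate to $\tau^{-1}$, and again $\Delta^\pm=0$.

Let $Z$ be even, and let $\ell$ be the index in $Z'$ of the subgroup generated by $\tau$. It equals $m$ in case (H), $|p|$ in case (K) with $p\ne0$, and $|k|$ if $p=0$. Modulo torsion, $\tau$ is $\ell/e$ times a generator of $Z'$. So the image of $\Delta^\pm$ is generated by $\frac e\ell\Delta^\pm(\tau)$.

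By Lemma~\ref{free}, each $Z'$-orbit in $\cD^\pm/\sigma^2$ consists of $\ell$ orbits of $\tau$, and $\sigma$ identifies the $\tau$-orbits in pairs. Hence~\eqref{ktau} gives $\frac e\ell\Delta^\pm(\tau)=P^\pm$ up to sign. Terms of $P^\pm$ with the same class have the same sign, by the same lemma. So $P^\pm\ne0$.

\subsection{The type $\St'$}
We use the following results of~\cite[\S\S8.1, 8.2, and 5.3]{T}. The sum $\Delta^T$ is a homomorphism on $\pi_1(\cC)$, and it vanishes on the loop $(1,2)$, called $\gamma_3$ there. Thus it is a homomorphism on $Z$. Sliding a kink once around an orientation-preserving front represents $f^{\pm1}$.

The homomorphism $\Delta^T$ vanishes on $\lambda$ and on elements realized by isotopies. It also vanishes on elements conjugate to their inverses. As above, it is therefore zero if $\bar\lambda=1$ or if $Z$ is not even. Assume from now on that $Z$ is even and $\bar\lambda\neq1$.

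\begin{emf}\label{signs}
\emph{Signs.} Suppose that a double point, whose branches have tangent vectors $v_1,v_2$, moves with relative velocity $w$ across a branch with tangent vector $v_3$. Number the branches in their cyclic order. Up to a universal factor, the sign of this crossing of $T$ is the sign of
\[
\det(v_1,v_2)\det(w,v_3).
\]
Indeed, both signs are invariant under diffeomorphisms and change when one $v_i$ is reversed, and these operations relate all such local pictures. For the small loops that replace the two cusps of a zigzag, $\det(v_1,v_2)$ has opposite signs. So a zigzag passing across a branch contributes zero.
\end{emf}

\begin{emf}
\emph{Sliding a kink.} Add two opposite kinks in the small disc of the model front, and slide one of them around the front.

While it passes through the contents of the disc, all labels are $\la1\ra$. Their total coefficient is the difference of the planar invariant $\St'$ on two fronts: a round circle with the kink inserted before these contents, and one with the kink inserted after them. The two fronts are isotopic, so the coefficient is zero.

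Outside the disc the kink gives one triple point for each ordered double point. Its label is $\la a\ra$, and by~\ref{signs} its sign is that of the ordered double point, up to a common factor. The terms from the spiral cancel by~\ref{model}. Hence
\begin{equation}\label{kinksum}
\Delta^T(f)=\pm\sum_{a\in\cD/\bar\lambda}\eps(a)\la a\ra ,
\end{equation}
except in case (K) with $p=0$, which is treated below.

If $\cD$ is empty, then $\Delta^T=0$. Indeed, $f$, $\lambda$, and the translations of $F$ (when $F$ is flat) generate a subgroup of finite index in $Z$. Otherwise the map $\cD/\bar\lambda\to\cD/Z$ is $\ell$-to-one. As in~\ref{Jend}, the image of $\Delta^T$ is then generated by $\frac e\ell\Delta^T(\tau)=\pm P^T$.
\end{emf}

\begin{emf}
\emph{Case \textup{(K)} with $p=0$.} The model front lies in a thin annulus around a line $x=x_0$. Gather its double points and cusps in a short stretch of the annulus, and translate $\tilde L$ by one unit in the $x$-direction. For two consecutive integers $i$ the annulus passes through the position $2x_0=i$. At these moments the short stretch crosses $q$ parallel strands.

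An ordered double point with element $\bar z^{\,n}$ gives the triple points with $a_1=\bar z^{\,n}$ and $a_2=\bar\alpha_{i,0,j}$, $0\le j<q-n$. By~\ref{signs} they all have the sign of that ordered double point, up to a common factor. So the contributions of the spiral cancel, and so do those of the zigzags. Each kink contributes every class of $\cD/Z$ once. Thus $\Delta^T(c)=\pm k\sum_{a\in\cD/Z}\la a\ra=\pm P^T$. Since $\ell=e$, this element generates the image.
\end{emf}

Finally, an element of $\cD$ is neither $1$ nor $\bar\lambda$. So for $a,a'\in\cD$ the classes $\la a\ra$ and $\la a'\ra$ coincide only if $a$ and $a'$ are conjugate under $Z$. There are therefore no cancellations in $P^T$, and Theorem~\ref{one} is proved.\qed

\section{Proof of Theorem~\ref{class}}\label{pfclass}

\subsection{Reduction to arbitrary curves}
Call a marked continuous curve \emph{separated} if $l$ and $\iota l$ are disjoint. This is a $C^0$-open condition. Call two such curves \emph{equivalent} if they are homotopic through separated marked curves.

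By~\ref{hp}, every separated curve is equivalent to a marked front from $\cC$. Suppose that two marked fronts from $\cC$ are equivalent as curves. The liftings of a loop to $CSTF$ are classified by the Maslov index, so the homotopy lifts to one between their velocity directions. By~\ref{hp} the fronts are $J^-$-equivalent. It therefore suffices to classify separated curves.

A generic separated curve projects to a knot in $PTF$. Over a ball in $PTF$ the covering $STF\to PTF$ has two sheets. Equivalence is generated by isotopies and by crossing changes between strands that lift to the same sheet. We call these crossing changes \emph{allowed}.

\subsection{Finger moves}
A \emph{chord} is an embedded arc in $PTF$ meeting the knot only at its two ends. Let the ends have parameters $t_1<t_2<t_1+1$. The lifting of the chord that ends at $\tilde l(t_2)$ starts at a point $\alpha\tilde l(t_1)$. We consider only chords with $\alpha\in\Gamma^-$, and call $[\alpha]\in X$ the label of the chord. Every label occurs.

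The \emph{finger move} pushes a thin finger of the knot from one end of the chord along it, and across the strand at the other end, with a prescribed sign of crossing. Pushing from the other end gives an isotopic result. Two fingers with the same core and sign differ by full twists. These are removed by crossing changes between the two sides of the finger, which are allowed.

\begin{lem}\label{finger}
The equivalence class of the result of a finger move depends only on the class of the curve, the label, and the sign.
\end{lem}

\begin{proof}
A chord can be carried along isotopies and kept away from crossing changes. So it suffices to compare two chords with the same label on the same marked knot.

Since $\tilde M$ is simply connected, the chords are homotopic through paths with distinct ends on the knot. A generic homotopy is an isotopy except at finitely many moments, when the chord crosses the knot or itself. At such a moment one strand, or two strands in turn, pass through the finger. In the second case we regard the part nearer to the tip as the finger. Thus it suffices to show that a strand $s$ can be passed through a finger by allowed crossing changes.

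Take a thin ball around the part of the finger from this place to the tip. It meets the knot in three arcs: the finger, $s$, and the strand $s'$ clasped by the tip. The finger and $s'$ lie on different sheets over the ball.

If $s$ is on the sheet of the finger, pass it through directly. Otherwise $s$ is on the sheet of $s'$. Then slide $s$ along the finger, around its tip, and back along the other side. In doing so it crosses only $s'$, which is allowed. Everything takes place in a ball, so the marking of the result is the required one.
\end{proof}

For each $x\in X$ we get a positive and a negative operation on equivalence classes. They are inverse to each other, since a crossing change is undone along a short chord with the same label. Operations with different labels commute, since the chords can be chosen disjoint. So $\Z[X]$ acts on the set of classes.

The action is transitive, because any two marked curves are joined by a generic homotopy. It is free, because the operation $x$ adds $x$ to $\lk^-$. Thus $\lk^-$ is a bijection onto $\Z[X]$.

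\subsection{Proof of statement I}
If $\cC$ is not twisted, Proposition~\ref{kappa} makes $\lk^-$ equivariant.

Let $\cC$ be twisted, and choose the common sign of $\eps$ so that~\eqref{ktau} holds exactly for $\kappa^-$. For the representatives $y$ in that formula put $u(\tau^jy)=\eps(y)/2$ if $j<0$ and $u(\tau^jy)=-\eps(y)/2$ if $j\ge0$. Put $u=0$ outside $Y$. Then $\cA=u+\Z[X]$.

The cocycle $\kappa^-(\zeta)-(\zeta u-u)$ vanishes on $\tau$ and $\lambda$, and on $z$ in case (K). These generate a subgroup of finite index, so the cocycle is a coboundary by Lemma~\ref{floor}. Hence $\lk=\lk^-+u$ becomes equivariant after a constant from $\Z[X]$ is added.

\subsection{Proof of statement II}
On the resolutions of a marked front with labels $x_1,\dots,x_n$, the function $\lk$ takes the values $\xi+\sum_{i\in I}x_i$, $I\subset\{1,\dots,n\}$, for some $\xi$. So the $n$-th derivative of $v\circ\lk$ at this front is $\partial_{x_1\cdots x_n}v(\xi)$.

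It remains to see that all $\xi,x_1,\dots,x_n$ occur. Take a curve with $\lk=\xi$ and disjoint chords with the given labels. Stop the positive finger moves at the moment of crossing. By an isotopy of $PTF$, make the curve Legendrian near its double points, with ordinary tangencies of the front. Then use~\ref{hp} to approximate the rest by a generic Legendrian curve of total Maslov index $\mu$.

\subsection{Proof of statement III}
First let $\xi,\xi'\in\Z[X]$ lie in different $Z$-orbits. We may assume that $|\supp\xi|\ge|\supp\xi'|$. Choose a polynomial $R$ with integer coefficients in the coordinates from $\supp\xi$ such that:
\begin{itemize}
\item $R$ is divisible by each of these coordinates;
\item $R(\xi)>0$;
\item $R$ vanishes at every other vector in $\Z^{\supp\xi}$ whose entries are values of $\xi$ or $\xi'$.
\end{itemize}
The sum $v$ of the distinct $Z$-translates of $R$ is finite at each point, so it is an invariant polynomial. We have $v(\xi)>0$. If $v(\xi')\ne0$, then $\xi'$ agrees with a translate of $\xi$ on the support of that translate. By the inequality on supports it equals this translate, a contradiction. So $v$ distinguishes the two orbits.

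In the twisted case, define a map $\cA\to\Z[X]$ by keeping $\xi$ outside $Y$ and replacing it by $\tau\xi+\tau^{-1}\xi-2\xi$ on $Y$. This map is affine and equivariant. It is injective, since a finitely supported sequence with zero second difference is zero. Pulling back the polynomials above finishes the proof.\qed

\section{Proof of Theorem~\ref{all}}\label{pfall}

\subsection{The binomial expansion}
Fix an origin $o\in\cA$. By Newton's formula, a polynomial of degree $\le n$ has a unique expansion
\[
v(\xi)=\sum_{\deg D\le n}\binom{\xi-o}{D}v_D,\qquad v_D=\partial_Dv(o).
\]
The coefficients $v_D\in G$ are arbitrary, since the sum is finite at each point. Those of degree $n$ form the \emph{symbol} of $v$. By Theorem~\ref{class}, $W$ is integrable if and only if it is the symbol of an invariant polynomial.

If a group fixes $o$, then $v$ is invariant under it exactly when its coefficients are. So for a group with a fixed point, every invariant symbol comes from an invariant polynomial. Taking $o=0$ proves statement I.

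\subsection{Proof of statement II}
Let $X_0\subset X$ be the union of the finite $Z'$-orbits, and let $X_1$ be its complement. Then $Y\subset X_1$ and $\cA=\Z[X_0]\times\cA_1$, where $\cA_1$ is an affine space over $\Z[X_1]$. Since $Z'$ is virtually cyclic, a monomial has infinite stabilizer exactly when all its factors lie in $X_0$.

Expand in the first variable only:
\[
v(\xi_0,\xi_1)=\sum_D\binom{\xi_0}{D}v^D(\xi_1),
\]
where $D$ runs over the monomials in $X_0$. An invariant $v$ amounts to a choice, for one $D$ in each $Z'$-orbit, of a polynomial $v^D$ on $\cA_1$ invariant under the stabilizer $S$ of $D$. It must have degree $\le r=n-\deg D$ and symbol $E\mapsto W(DE)$.

For $r=0$ there is no condition. For $r\ge1$ we show that $v^D$ always exists if $S$ is not even, and that for even $S$ it exists exactly when~\eqref{criterion} holds. From now on all monomials are in $X_1$, and we write $v$ for $v^D$.

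\begin{emf}
\emph{Case of an even $S$.} Let $C=C_D$. Choose a generator $\eta$ of a complement to $C$ in $S$ so that a positive power of $\eta$ is a positive power of $\tau$. The sets $\eta^jY_D$ partition $Y$.

Take the origin $o$ that equals $\eps/2$ on these sets for $j<0$, equals $-\eps/2$ on them for $j\ge0$, and vanishes elsewhere. Replace each basis vector $y\in Y$ by $\eps(y)y$. The new basis is still permuted by $S$. The group $C$ fixes $o$, and $\eta o-o$ is the sum of the new basis vectors from $Y_D$.

Now $\partial_E(v\circ\eta)(o)=\partial_{\eta E}v(\eta o)$. Hence $v$ is $S$-invariant if and only if its coefficients are $C$-invariant and
\begin{equation}\label{recursion}
v_E-v_{\eta E}=\sum_{\emptyset\ne I\subset Y_D}v_{I\cdot\eta E}
\end{equation}
for all $E$. In degree $r$ this holds because $W$ is invariant.

Solve~\eqref{recursion} in the degrees $r-1,\dots,1$ in turn. At each step the right side is already known and is $C$-invariant. Nontrivial monomials have finite stabilizers, so $\eta$ acts freely on their $C$-orbits. A solution therefore exists, and it can be prescribed arbitrarily on one $C$-orbit in each $S$-orbit.

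Two nonempty subsets of $Y_D$ in the same $S$-orbit lie in the same $C$-orbit. So the values $v_I$ with $I\subset Y_D$ and $0<|I|<r$ can be any $C$-invariant function. The one remaining equation, for $E=1$, is
\[
\sum_{|I|=r}\eps(I)W(D\cdot I)+\sum_{0<|I|<r}v_I=0 .
\]
The second sum ranges exactly over $e_{D,r}G$. This gives~\eqref{criterion}.
\end{emf}

\begin{emf}
\emph{Case of an $S$ that is not even.} Let $C$ be the torsion subgroup of the even part of $S$. Odd elements invert $\tau$, so $S/C$ is infinite dihedral. Thus $S$ is generated by two finite groups $S_1,S_2$, each containing $C$ with index two.

By Lemma~\ref{floor}, each $S_i$ has a fixed point in $\cA_1$. So there is an $S_i$-invariant polynomial $v_i$ with the required symbol. Suppose that $v_1-v_2$ has degree $j$ with $0<j<r$. Its symbol $\phi$ is a function on the $C$-orbits of monomials of degree $j$.

Form a graph whose vertices are the $S_1$-orbits and the $S_2$-orbits of these monomials. Its edges are the $C$-orbits, each joining the two orbits that contain it. Every vertex has valence at most two, and every component is infinite. So the graph is a forest.

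Solving edge by edge, we can write $\phi=\phi_1-\phi_2$ with $\phi_i$ invariant under $S_i$. Subtract from $v_i$ an $S_i$-invariant polynomial of degree $\le j$ with symbol $\phi_i$. This lowers the degree of $v_1-v_2$. Eventually the difference is constant, and then $v_1$ is $S$-invariant.
\end{emf}

\subsection{Proof of statement III}
Let $D$ be special and $y\in Y_D$. Let $W$ be the characteristic function of the orbit of $Dy$. The nonzero terms of~\eqref{criterion} for $r=1$ all have the same sign, so $W$ is not integrable. The monomial $1$ is special exactly when $Z$ is even. So it remains to find a special monomial of degree one when $Z$ is not even.

In that case $F$ is hyperbolic and $\lambda=g^m$ with $m$ even. Multiplying an odd element of $\cD$ by $\bar g$, we get an even element $a$ that is not a power of $\bar g$. Let $x$ be the label of a lifting of $a$ to $\Gamma^-$. It is fixed by $f$, so its stabilizer is infinite.

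If an odd element fixed $x$, then $\bar g^ia\bar g^{-i}$ would equal $a$ or $\bar g^ma^{-1}$ for some odd $i$. The second equality gives $(a\bar g^{-i})^2=\bar g^{m-2i}$. The group $\pi_1(F)$ is torsion free, and $\bar g$ generates the centralizer of each of its nontrivial powers. So in both cases $a$ would be a power of $\bar g$. Hence $x$ is special.\qed

\section{Proof of Theorem~\ref{general}}\label{pfgeneral}

\subsection{The isomorphism}
The sums of a locally integrable function along loops vanish on $N$. The function is a derivative exactly when all its sums vanish.

Conversely, let a homomorphism $Q\to G$ be given. Join a base point to each component of the complement of the discriminant by a path. To a component of a stratum assign the value of the homomorphism on the following loop: go to the negative side by the chosen path, cross the stratum, and return by the chosen path. This value is well defined, because the homomorphism kills $N$. The resulting jump function has the given sums along all generic loops. In particular it is locally integrable.

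It remains to find $N$. We identify an even $\zeta\in\Gamma$ with $(\zeta,0)$. Reparametrization shows that $\hat\lambda\in N$.

\subsection{Symmetric fronts}
Let $U\subset F$ be an open disc, annulus, or Möbius band, or let $U=F$ be $S^2$, $\R P^2$, or $\K$. Suppose that $U$ contains a front from $\cC$, and regard $\hat\lambda$ as its class in $\pi_1(CSTU)$.

The circle $\R/\Z$ acts effectively on $U$ by rotations $\rho_s$. The class $\omega$ of an orbit is central in $\pi_1(CSTU)$. For the disc, $S^2$, and $\R P^2$ it is $f$. For the annulus it is the cooriented core, for the Möbius band the doubled core, and for $\K$ it is $z$.

Call $\beta\in\pi_1(CSTU)$ a \emph{root of index $n$} if $\hat\lambda=\omega^r\beta^n$ for some $r$ prime to $n$.

\begin{lem}\label{roots}
The group $N$ contains $\omega$ and all roots.
\end{lem}

\begin{proof}
By~\ref{hp}, there is a Legendrian arc in the class of $\beta$ followed by an orbit segment of length $r/n$, whose germs at the two ends correspond under $\rho_{r/n}$. Extend it by $L(t+1/n)=\rho_{r/n}L(t)$. This gives a front of class $\hat\lambda$.

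The rotation $\rho_{r/n}$ has order $n$. Its nontrivial powers have only isolated fixed points, except that the power of order two may fix curves. A generic arc misses the isolated points and crosses the curves obliquely at regular points. This produces ordinary double points. At every other multiple point the branches can be perturbed independently. So $L$ can be made generic.

The loops $\rho_sL(t)$ and $\rho_{-rs/n}L(t+s/n)$, $0\le s\le1$, consist of generic fronts. They represent $\omega$ and $\beta$.
\end{proof}

\subsection{Loops of generic fronts}
Let $\gamma\in\pi_1(\cC)$ be represented by a loop of generic fronts. View a front as an embedded graph whose vertices are its double points and cusps, or one marked point if there are none. When we lift to a covering, we keep all these points as vertices.

Following the vertices along the loop gives an isotopy of the graph, which extends to an ambient isotopy. It ends with an automorphism $\varphi$ that shifts the edges along the front by $r/n$ of a turn, where $\gcd(r,n)=1$. Thus $\varphi$ generates a free action of $\Z_n$ on the edges.

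After $n$ runs each edge returns to itself. Let $\delta\in\Gamma$ be the trajectory of the normal at an interior point of an edge. This point never becomes a cusp, so
\begin{equation}\label{delta}
\gamma^n\hat\lambda^r=(\delta,0).
\end{equation}
Moreover, $\bar\delta$ commutes with the classes of all loops in the graph.

We shall establish the following property in the relevant cases:
\begin{equation}\label{star}
\delta=\omega^u\quad\text{for some $u$ prime to $n$.}
\end{equation}
It implies that $\gamma$ is a product of powers of $\omega$ and of a root. Indeed, choose $i,j$ with $ir+jn=1$ and put $\beta=\gamma^{-i}\hat\lambda^j$. Then $\hat\lambda=\omega^{iu}\beta^n$ and $\gamma=\omega^{ju}\beta^{-r}$.

The main tool is this. Suppose that $\varphi$ preserves, with its orientation, a boundary curve $B$ of a regular neighborhood of the graph. Since the action on edges is free, $B$ is shifted by $r'/n$ of a turn with $r'$ prime to $n$. The normals to $B$ and to the adjacent edge move together. Hence
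\begin{equation}\label{boundary}
\delta=\gamma_B^{\,n}\,b^{r'},
\end{equation}
where $b\in\Gamma$ is the class of the cooriented curve $B$, and $\gamma_B$ is the class of a loop of embedded cooriented curves. In particular $\gamma_B$ is even.

\begin{emf}\label{plane}
\emph{The plane.} Take for $B$ the outer boundary curve. Then $b=f^{\pm1}$, and~\eqref{boundary} gives~\eqref{star}.
\end{emf}

\begin{emf}\label{annulus}
\emph{The annulus and the Möbius band, with $\bar\lambda\ne1$.} Take for $B$ the boundary curve facing a fixed end. Then $b=\omega^{\pm1}$, and $\varphi$ preserves $B$ with its orientation.

Write $\gamma_B=\omega^if^h$. Use a flat metric and lift the moving curve $B$ to an embedded periodic line in $\R^2$. During the motion, the chord between the parameters $t<t'$ makes an integer number of turns, which does not depend on $t'$. For $t'$ near $t$ this number is $h$. For $t'=t+1$ the chord is constant. So $h=0$, and~\eqref{star} holds.

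For the annulus and $\lambda=g^mf^k$, equation~\eqref{delta} gives $u\equiv rm\pmod n$. So $n$ is prime to $m$.
\end{emf}

\begin{emf}
\emph{The sphere and $\R P^2$.} Here $f^2=1$ and $\delta\in\{1,f\}$. So~\eqref{star} is automatic for odd $n$, and for even $n$ we must show that $\delta=f$.

Suppose that the preimage of the graph in $S^2$ is connected. The lifting of $\varphi$ given by the isotopy preserves orientation and fixes no edge. It fixes no vertex either, since at a fixed double point it would exchange the two oriented branches and so reverse orientation. By the Lefschetz formula it preserves a face. This face projects to a disc in $F$, and~\eqref{boundary} applied to its boundary gives $\delta=f$.

Otherwise $F=\R P^2$ and the graph lies in a disc. This disc can be taken to be bounded by the curve $B$ facing the complementary Möbius band. If $\varphi$ preserves the orientation of $B$, we use~\eqref{boundary} again. If it reverses it, then $\varphi^2$ fixes an edge, so $n=2$. Also $\gamma$ is odd, and the Whitney index in the disc is zero, so $\lambda=1$. Since $\Gamma=\Z_4$, equation~\eqref{delta} gives $\delta=f$.
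\end{emf}

\begin{emf}\label{contractible}
\emph{Other surfaces, with $\bar\lambda=1$.} Moving a small disc shows that $N$ contains all $(\zeta,0)$. So only the second coordinate $j$ of $\gamma$ matters. Lift the loop to a path of generic fronts in the plane.

If $\gamma$ is even, close the path by isometries. This gives a planar loop with the same $j$, to which~\ref{plane} applies.

If $\gamma$ is odd, then $\lambda=1$ and $\varphi$ reverses the outer boundary curve, so $n\le2$. By~\eqref{delta} we have $nj=-r\mu$ with $j$ odd. Thus $n=2$, $\nu$ is odd, and $j$ is a multiple of $\nu$. Conversely, if $\nu$ is odd, then $j=\nu$ occurs: in a Möbius band with odd generator $g$ over the core, $\hat\lambda=\omega^{-1}(g,\nu)^2$, and Lemma~\ref{roots} applies.
\end{emf}

\begin{emf}\label{hyp}
\emph{Hyperbolic surfaces, with $\bar\lambda\ne1$.} The loop lifts to the annulus or Möbius band covering that corresponds to the primitive geodesic. So~\eqref{star} holds by~\ref{annulus}.

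If the geodesic is simple, Lemma~\ref{roots} applies to its collar. Then $N$ is generated by $\omega$ and the roots.

If it is not simple, then $\tilde L$ meets a translate with a different axis. So the graph contains a loop outside the centralizer of $\bar\lambda$. This forces $\bar\delta=1$, hence $u=0$ and $n=1$. Then $N$ is generated by $\hat\lambda$.
\end{emf}

\begin{emf}\label{torus}
\emph{The torus, with $\bar\lambda\ne1$.} Loops of translations lie in $N$. After composing with one of them, our loop lifts to the annulus covering. So $Q$ is the same as for the annulus. We also see from~\ref{annulus} that the exponent of $f$ in $\delta$ is zero, and that $n$ is prime to $m$.
\end{emf}

\begin{emf}
\emph{The Klein bottle, with $\bar\lambda\ne1$.} If $\lambda$ or $\gamma$ is odd, the loop lifts to a Möbius band, and~\eqref{star} holds with $\omega=z$.

Otherwise the loop lifts to the torus. If $q=0$, then $N$ contains $z$ and the classes coming from an embedded annulus with core $c$. So $Q$ is the same as for the torus.

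Let $q>0$. We claim that $\bar\delta$ is a power of $\bar z$. This is clear if the graph contains an odd loop, because $\bar\delta$ commutes with that loop. If it contains none, then $\tilde L$ stays disjoint from its image under an odd deck transformation. These two curves have periods $(p,q)$ and $(-p,q)$, so $p=0$. If $\bar\delta$ had a nonzero $x$-component, iterating the loop or its inverse would move the two curves past each other. This proves the claim.

Together with~\ref{torus}, the claim gives $\delta=z^u$. By~\eqref{delta}, $n$ divides $p$ and $u\equiv rq\pmod n$. By~\ref{torus}, $n$ is prime to $\gcd(p,q)$, and hence to $q$. So~\eqref{star} holds.
\end{emf}

\subsection{Calculation of $Q$}
Consider the plane, the case~\eqref{evencase} with a simple geodesic, and the case (K). In each of them the centralizer of $\hat\lambda$ in $\pi_1(CSTU)$ is free Abelian with $\omega$ as a basis element. The coordinates of $\hat\lambda$, with that of $\omega$ first, are respectively
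\[
(k;\nu),\qquad(m;k,\nu),\qquad(q;p,k,\nu).
\]
A root of index $n$ exists exactly when $n$ is prime to the first coordinate and divides the others. Modulo $\omega$ it is obtained by dividing these others by $n$. The same rule holds on $S^2$ with $k\in\{1,2\}$. Together with~\ref{contractible} and~\ref{torus}, this gives (1), (2), (6), and the simple case of (4).

On $\R P^2$, the second coordinate identifies $H_1(\cC)$ modulo $\omega$ with $\Z$. A root of odd index $n$ exists whenever $n$ divides $\mu$. A root of even index $n$ exists exactly when $n$ divides $\mu$ and $\lambda=f^{\nu+1}$. This gives (3).

In the case~\eqref{oddcase}, $H_1(\cC)$ has a free part with basis $\omega=g^2$ and $(g,1)$. In this basis $\hat\lambda$ has coordinates $(m';\mu)$. For even $m$ there is also a summand $\Z_2$ generated by $f$, and on $\K$ another one generated by $c$. Roots of index $n$ exist exactly when $n$ is prime to $m'$ and divides $\mu$. Modulo $\omega$, one of them is $(g,1)^{\mu/n}$. It is the only one unless $m$ is even and $\mu/n$ is odd, in which case it can be multiplied by any power of $f$, and of $c$ on $\K$. This gives the simple case of (5).

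For a nonsimple geodesic, $Q$ is the quotient of $H_1(\cC)$ by $\hat\lambda$, by~\ref{hyp}. The coordinates above give the remaining cases of (4) and (5).\qed

\end{document}
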